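\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LW}{\Lambda_{\mathrm W}}

\begin{document}

\title[A Walsh trilinear estimate without time-frequency analysis]
{Kova\v{c}'s Walsh trilinear estimate\\ without time-frequency analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} proved an $L^2\times L^4\times L^4$ bound, with constant $7$, for Demeter's Walsh model of a two-dimensional bilinear Hilbert transform. His proof uses wave packets and five frequency-dependent Bellman functions. We prove the bound with constant $1+\sqrt2$ using only summation by parts, one telescoping sum, and the Cauchy--Schwarz inequality. In a separate section we extend the argument to all H\"older triples with $2\le p_1<\infty$ and $2<p_2,p_3<\infty$.
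\end{abstract}

\maketitle

\section{Introduction}

Let $\oplus$ denote binary addition without carries. Let $\mathbf h_I$ equal $1$ on the left half of the interval $I$, $-1$ on its right half, and $0$ elsewhere. A \emph{dyadic step function} on $[0,1)^2$ is a finite linear combination of indicators of dyadic rectangles. For such functions, define
\begin{multline}\label{eq:form}
\LW(F_1,F_2,F_3)=\sum_{k=0}^\infty 2^{2k}\int_{[0,1)^4}
F_1(x\oplus s,y\oplus t)\,F_2(x\oplus t,y)\,F_3(x,y)\\
\times\one_{[0,2^{-k})}(s)\,\mathbf h_{[0,2^{-k})}(t)\,dx\,dy\,ds\,dt .
\end{multline}

\subsection*{Known results}
The form \eqref{eq:form} is a Walsh model of one of the two-dimensional bilinear Hilbert transforms of Demeter and Thiele \cite{DT}. Demeter \cite[Section 8]{Dem} used time-frequency analysis to bound it on $L^{p_1}\times L^{p_2}\times L^{p_3}$ when $\sum_i1/p_i=1$ and $2<p_1,p_2,p_3<\infty$. Kova\v{c} \cite[Theorem 1]{Kov} reached one point on the boundary of this range:
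\begin{equation}\label{eq:kovac}
|\LW(F_1,F_2,F_3)|\le 7\,\|F_1\|_2\|F_2\|_4\|F_3\|_4 .
\end{equation}

To our knowledge, his is the only previous proof of \eqref{eq:kovac}. Later theorems on the related dyadic triangular Hilbert form do not contain it. The theorem of Kova\v{c}, Thiele and Zorin-Kranich \cite{KTZ} restricts the structure of one function, and the recent theorem for unrestricted functions \cite{OAI} concerns the exponents $(3,3,3)$.

\subsection*{What is new}
Our main contribution is a short, elementary proof of \eqref{eq:kovac}, which also improves the constant.

\begin{theorem}\label{thm:main}
For all real- or complex-valued dyadic step functions on $[0,1)^2$,
\[
|\LW(F_1,F_2,F_3)|\le(1+\sqrt2)\,\|F_1\|_2\|F_2\|_4\|F_3\|_4 .
\]
\end{theorem}

Section \ref{sec:main} contains the entire proof and quotes no result from the literature.

The proof in \cite{Kov} expands $\LW$ in Walsh wave packets and arranges the terms into tiles and multitiles. It then introduces five Bellman functions and computes their differences from four wave packet identities in up to six variables. That paper suggests that any bound for $\LW$ ``almost certainly requires some time-frequency analysis''.

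We use no frequency variable at all. The expansion in \cite{Kov} serves to handle the shift $y\oplus t$, which couples the two coordinates. We instead sum by parts and apply Cauchy--Schwarz with the average over $t$ \emph{outside} the square. The shift then disappears by translation invariance. What remains is an inequality for two functions of one variable, and it follows from evaluating a single average in two orders.

The same argument can be localized, which gives more exponents.

\begin{theorem}\label{thm:range}
If $2\le p_1<\infty$, $2<p_2,p_3<\infty$ and $\sum_i1/p_i=1$, then for all dyadic step functions
\[
|\LW(F_1,F_2,F_3)|\le C_{p_1,p_2,p_3}\|F_1\|_{p_1}\|F_2\|_{p_2}\|F_3\|_{p_3}.
\]
\end{theorem}

The cases $p_1=2$, $p_2\ne4$ appear to be new. For $p_1>2$ this is a new proof of Demeter's bound for \eqref{eq:form}. Theorem \ref{thm:range} is proved in Section \ref{sec:range} and is not needed for Theorem \ref{thm:main}.

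\subsection*{Credit and scope}
The proof of Lemma \ref{lem:key} is an instance of the method of telescoping and Cauchy--Schwarz that Kova\v{c} devised for the twisted paraproduct \cite[Section 3]{Twist}. Our summation by parts is the usual one for paraproducts, and corresponds to the computation of $\Box\mathcal B_1$ in \cite{Kov}. The fact that Walsh kernels with constant coefficients telescope is also noted in \cite[Section 1.2]{KTZ}.

Like \eqref{eq:kovac}, our theorems concern the form \eqref{eq:form} itself. They do not allow absolute values around its time-frequency pieces, and we make no claim about the Walsh--Carleson theorem.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection*{Notation}
Choose $M\ge1$ so that $F_1,F_2,F_3$ are constant on dyadic squares of side $2^{-M}$. The terms of \eqref{eq:form} with $k\ge M$ vanish, because $\mathbf h_I$ has mean zero. The other terms involve only the first $M$ binary digits of each variable. We may therefore replace $([0,1),\oplus)$ by the group $G=((\mathbb Z/2\mathbb Z)^M,+)$. The intervals $[0,2^{-k})$ become subgroups
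\[
G=H_0\supset H_1\supset\dots\supset H_M=\{0\}.
\]
Integrals, norms and $\langle f,g\rangle=\int f\bar g$ refer to the uniform probability measure on $G$ or $G^2$. The symbol $\Av_{t\in H}$ denotes the average over $t\in H$. Put
\[
f_t(x)=f(x+t),\qquad E_kf=\Av_{s\in H_k}f_s,\qquad D_k=E_k-E_{k-1}\qquad(0\le k\le M),
\]
with $E_{-1}=0$. The operator $E_k$ is the orthogonal projection onto the functions that are constant on cosets of $H_k$. Hence $D_0,\dots,D_M$ are mutually orthogonal projections whose sum is the identity. On functions of $(x,y)$, these operators act in $x$ only.

\subsection*{A one-dimensional inequality}

\begin{lemma}\label{lem:key}
For all $f,g\colon G\to\mathbb C$,
\[
S(f,g):=\sum_{k=0}^M\Av_{t\in H_k}\|D_k(f_t\bar g)\|_2^2\le2\,\|f\|_4^2\|g\|_4^2 .
\]
\end{lemma}

\begin{proof}
For $0\le j,k\le M$, let
\[
Q_{j,k}=\Av_{s\in H_j}\Av_{t\in H_k}\int f(x+t)\,\overline{g(x)}\;\overline{f(x+s+t)}\,g(x+s)\,dx .
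\]
Averaging first in $s$, or first in $t$, gives
\[
Q_{j,k}=\Av_{t\in H_k}\|E_j(f_t\bar g)\|_2^2
=\Av_{s\in H_j}\big\langle E_k(f\bar f_s),\,g\bar g_s\big\rangle .
\]
For $k\ge1$, use the first formula for $Q_{k,k}-Q_{k-1,k}$ and the second for $Q_{k-1,k}-Q_{k-1,k-1}$. Adding the results, we obtain
\begin{equation}\label{eq:step}
Q_{k,k}-Q_{k-1,k-1}
=\Av_{t\in H_k}\|D_k(f_t\bar g)\|_2^2
+\Av_{s\in H_{k-1}}\big\langle D_k(f\bar f_s),D_k(g\bar g_s)\big\rangle .
\end{equation}
Let $R(f,g)$ be the sum of the last term over $1\le k\le M$. Since $Q_{0,0}$ is the $k=0$ term of $S(f,g)$, summing \eqref{eq:step} gives
\[
S(f,g)+R(f,g)=Q_{M,M}=\|fg\|_2^2 .
\]
Taking $g=f$ and using $S\ge0$ shows that $R(f,f)\le\|f\|_4^4$. Likewise $R(g,g)\le\|g\|_4^4$. By Cauchy--Schwarz,
\[
S(f,g)\le\|fg\|_2^2+R(f,f)^{1/2}R(g,g)^{1/2}\le2\,\|f\|_4^2\|g\|_4^2 .\qedhere
\]
\end{proof}

\subsection*{Deduction of the theorem}
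Set
\[
P^t(x,y)=F_2(x+t,y)F_3(x,y),\qquad
B_k(U)=\Av_{t\in H_k}\iint U(x,y+t)\,P^t(x,y)\,dx\,dy .
\]
In the $k$th term of \eqref{eq:form}, the average over $s$ turns $F_1$ into $E_kF_1$. The kernel in $t$ is
\[
2^k\mathbf h_{[0,2^{-k})}=2^{k+1}\one_{[0,2^{-k-1})}-2^k\one_{[0,2^{-k})}.
\]
Summing by parts, we get
\[
\LW=\sum_{k=0}^{M-1}\big(B_{k+1}(E_kF_1)-B_k(E_kF_1)\big)
=B_M(F_1)-\sum_{k=0}^MB_k(D_kF_1).
\]
Since $D_k$ is a real symmetric projection acting in $x$, we may replace $P^t$ by $D_kP^t$ in $B_k(D_kF_1)$. Thus
\begin{equation}\label{eq:parts}
\LW=\iint F_1F_2F_3-\sum_{k=0}^M\Av_{t\in H_k}\iint (D_kF_1)(x,y+t)\,(D_kP^t)(x,y)\,dx\,dy .
\end{equation}

The first term has modulus at most $\|F_1\|_2\|F_2\|_4\|F_3\|_4$. To the second term apply Cauchy--Schwarz in $(k,t,x,y)$. Translation in $y$ preserves the $L^2$ norm, so the resulting bound is
\[
\Big(\sum_{k=0}^M\|D_kF_1\|_2^2\Big)^{1/2}
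\Big(\sum_{k=0}^M\Av_{t\in H_k}\|D_kP^t\|_2^2\Big)^{1/2}.
\]
The first factor equals $\|F_1\|_2$. For each $y$, apply Lemma \ref{lem:key} with $f=F_2(\cdot,y)$ and $\bar g=F_3(\cdot,y)$. This bounds the square of the second factor by
\[
2\int\|F_2(\cdot,y)\|_4^2\,\|F_3(\cdot,y)\|_4^2\,dy\le2\,\|F_2\|_4^2\|F_3\|_4^2 .
\]
Theorem \ref{thm:main} follows. \qed

\section{Other exponents}\label{sec:range}

We keep the notation of Section \ref{sec:main}. Constants implicit in $\lesssim$ depend only on the exponents. We use two classical inequalities, Doob's maximal inequality \cite{Doob} and Paley's dyadic square function inequality \cite{Paley}:
\begin{align*}
\big\|\max_k|E_kf|\big\|_p&\lesssim\|f\|_p\qquad(1<p\le\infty),\\
\Big\|\Big(\sum_k|D_kf|^2\Big)^{1/2}\Big\|_p&\lesssim\|f\|_p\qquad(1<p<\infty).
\end{align*}

We first localize Lemma \ref{lem:key} to the level sets of a maximal function; compare \cite[Section 4]{Twist}. The final step, which uses a negative power of the maximal function as a weight, is a standard device in martingale theory \cite{Garsia}.

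\begin{lemma}\label{lem:local}
Let $2<p,q<\infty$ and $1/r=1/p+1/q\ge1/2$. For $f,g\colon G\to\mathbb C$, define functions on $G$ by
\[
\sigma_k=\Av_{t\in H_k}|D_k(f_t\bar g)|^2,\qquad
\mathcal S=\Big(\sum_{k=0}^M\sigma_k\Big)^{1/2}.
\]
Then $\|\mathcal S\|_r\lesssim\|f\|_p\|g\|_q$.
\end{lemma}

\begin{proof}
Normalize $\|f\|_p=\|g\|_q=1$, and put
\[
u_k=\Av_{t\in H_k}|E_k(f_t\bar g)|^2\quad(k\ge0),\qquad
\rho_k=\Av_{s\in H_{k-1}}D_k(f\bar f_s)\,\overline{D_k(g\bar g_s)}\quad(k\ge1).
\]
For $t\in H_k$ we have $E_k|f_t|^2=E_k|f|^2$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:size}
0\le u_k\le (E_k|f|^2)(E_k|g|^2).
\end{equation}
Let $w$ be the indicator of a union of cosets of $H_{k-1}$. Multiplication by $w$ commutes with translations by elements of $H_{k-1}$, and hence with $E_{k-1}$ and $E_k$. Therefore \eqref{eq:step}, applied to $wf$ and $wg$, reads
\begin{equation}\label{eq:wstep}
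\int w\,(\sigma_k+\rho_k)=\int w\,(u_k-u_{k-1}).
\end{equation}

Define the nondecreasing sequence of functions
\[
m_k=1+\max_{0\le j\le k}(E_j|f|^2)^{p/2}+\max_{0\le j\le k}(E_j|g|^2)^{q/2},
\]
and let $m=m_M$. Since $p,q>2$, Doob's inequality gives $\int m\lesssim1$.

Fix $\lambda\in\{1,2,4,\dots\}$ and let $\mu_\lambda$ be the measure of $\{m\ge\lambda\}$. For $1\le k\le M$, let $w_k$ be the indicator of $\{\lambda\le m_{k-1}<2\lambda\}$, which is a union of cosets of $H_{k-1}$. At each point $x$, the set of $k$ with $w_k(x)=1$ is either empty or an interval $\{a,\dots,b\}$. In the latter case $m(x)\ge\lambda$, and at $x$ we have
\[
\sum_{k=1}^Mw_k(u_k-u_{k-1})=u_b-u_{a-1}\le u_b .
\]
At this point we also have $E_b|f|^2\le2E_{b-1}|f|^2\le4\lambda^{2/p}$, and likewise $E_b|g|^2\le4\lambda^{2/q}$. So \eqref{eq:size} and \eqref{eq:wstep} yield
\begin{equation}\label{eq:level}
\int\sum_{k=1}^Mw_k(\sigma_k+\rho_k)\le16\,\lambda^{2/r}\mu_\lambda .
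\end{equation}

Now keep the same $w_k$ and repeat this argument for the pairs $(f,f)$ and $(g,g)$. Dropping the nonnegative terms $\sigma_k$ for those pairs, we get
\begin{align*}
\int\sum_{k=1}^Mw_k\,\Av_{s\in H_{k-1}}|D_k(f\bar f_s)|^2&\le16\,\lambda^{4/p}\mu_\lambda,\\
\int\sum_{k=1}^Mw_k\,\Av_{s\in H_{k-1}}|D_k(g\bar g_s)|^2&\le16\,\lambda^{4/q}\mu_\lambda .
\end{align*}
By Cauchy--Schwarz, $|\int\sum_kw_k\rho_k|\le16\lambda^{2/r}\mu_\lambda$. Together with \eqref{eq:level}, this gives
\[
\int\sum_{k=1}^Mw_k\sigma_k\le32\,\lambda^{2/r}\mu_\lambda .
\]

Multiply by $\lambda^{1-2/r}$ and sum over $\lambda$. For each $(k,x)$, exactly one $\lambda$ has $w_k(x)=1$. For that $\lambda$ we have $m(x)^{1-2/r}\le\lambda^{1-2/r}$, because $r\le2$. Also $m^{1-2/r}\sigma_0\le\sigma_0=u_0\le1$ by \eqref{eq:size}. Hence
\[
\int m^{1-2/r}\mathcal S^2\le1+32\sum_\lambda\lambda\mu_\lambda\le1+64\int m\lesssim1 .
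\]
Finally, H\"older's inequality gives
\[
\int\mathcal S^r\le\Big(\int m^{1-2/r}\mathcal S^2\Big)^{r/2}\Big(\int m\Big)^{1-r/2}\lesssim1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $1/r=1/p_2+1/p_3=1-1/p_1$, so that $1<r\le2$. H\"older's inequality bounds the first term of \eqref{eq:parts}. By Cauchy--Schwarz in $(k,t)$, the second term has modulus at most $\iint VW\le\|V\|_{p_1}\|W\|_r$, where
\[
V=\Big(\sum_{k=0}^ME_k^{(y)}|D_kF_1|^2\Big)^{1/2},\qquad
W=\Big(\sum_{k=0}^M\Av_{t\in H_k}|D_kP^t|^2\Big)^{1/2},
\]
and $E_k^{(y)}$ denotes $E_k$ acting in $y$.

Lemma \ref{lem:local} for each $y$, followed by H\"older's inequality in $y$, gives $\|W\|_r\lesssim\|F_2\|_{p_2}\|F_3\|_{p_3}$.

To bound $V$, let $\nu\in(1,\infty]$ be the exponent conjugate to $p_1/2$, and let $\phi\ge0$ satisfy $\|\phi\|_\nu=1$. Paley's inequality in $x$ and Doob's inequality in $y$ give
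\[
\iint V^2\phi=\iint\sum_k|D_kF_1|^2\,E_k^{(y)}\phi
\le\Big\|\sum_k|D_kF_1|^2\Big\|_{p_1/2}\big\|\max_kE_k^{(y)}\phi\big\|_\nu
\lesssim\|F_1\|_{p_1}^2 .
\]
By duality, $\|V\|_{p_1}\lesssim\|F_1\|_{p_1}$, which completes the proof.
\end{proof}

\end{document}
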